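\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Data}[Theorem]{Data}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{Irreducible iterates of $x^2+c$ by halving and reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a simpler proof of a theorem of Stoll: for rational~$c$, irreducibility of the
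  second iterate of $x^2+c$ implies that of the sixth and, under GRH, that of the tenth.
  The proof is an infinite descent based on one polynomial congruence and on reciprocity.
  It uses no $p$-adic integration and no computation of unit groups or Selmer groups.
  Its only machine input consists of the degrees, discriminants and class numbers
  of two number fields.
\end{abstract}

\maketitle

%=============================================================================

\section{Introduction}

We show how repeated halving on a hyperelliptic Jacobian leads to a simpler proof of the
following result of Stoll~\cite[Theorem~1.1]{Sto19}. Throughout, $f_c^{\circ n}$ is the
$n$th iterate of $f_c(x) = x^2+c$, and irreducibility refers to~$\Q$.

\begin{Theorem} \label{T:main}
  Suppose that $c \in \Q$ and that $f_c^{\circ 2}$ is irreducible. Then $f_c^{\circ 6}$
  is irreducible. If the Generalized Riemann Hypothesis (GRH) holds, then so
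  is~$f_c^{\circ 10}$.
\end{Theorem}

Define $A_n \in \Z[t]$ by $A_0 = 0$ and $A_{n+1} = A_n^2 + t$, so that
$A_n(c) = f_c^{\circ n}(0)$. If the first reducible iterate has index $n \ge 2$, then
taking a norm shows that $A_n(c)$ is a square. Stoll therefore finds all rational points on
$y^2 = A_n(t)$ for $3 \le n \le 10$. He quotes~\cite{DHJ} for $n = 3, 4$. For $n = 5, 10$
he computes Selmer groups and $2$-adic abelian logarithms on two Jacobians of
dimension~$7$. For $n = 6$ he applies Chabauty's method to a curve of genus~$2$, and for
$n = 7$ he computes the unit group of a field of degree~$63$ and then a Selmer group.

We first take norms to the fields generated by a root of $f_c$ and of~$f_c^{\circ 2}$.
For $n \ge 3$ this shows that $c$ has even denominator. Only the points $2$-adically close to
infinity then matter, and the cases $n = 6, 8, 9, 10$ reduce at once to $n = 3, 4, 5$.
We exclude these points by a descent that is the same for $n = 3, 4, 5, 7$. A divisor class
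close to zero is divisible by~$2$, and a congruence describes its halves. Reciprocity with
the explicit units $(A_i + A_j)/(A_i - A_j)$ forces a rational half to be of the same shape
as the original class, but one step further from zero. This cannot go on forever.

The descent needs the following invariants of two number fields.

\begin{Data} \label{D:fields}
  The polynomials $A_5/t$ and $A_7/t$ are irreducible and have squarefree discriminants.
  The first defines a field of degree~$15$ with class number~$1$. The second defines a field
  of degree~$63$, which under GRH also has class number~$1$.
\end{Data}

These values are the output of standard computer algebra routines. We take them
from~\cite[Section~3]{Sto19} and have not recomputed them. Nothing else from that paper is
used, and GRH enters only here. The remaining calculations are done by hand. For
$n \le 5$ they take a few lines. For $n = 7$ we also need a small matrix over~$\F_2$ and one
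Brauer class; this takes more space to write down than the report of the machine computation
that it replaces.

Several ideas come from earlier work. Excluding points by repeated division is the principle
of Selmer group Chabauty, due to McCallum~\cite{McC94}, Poonen and Stoll~\cite{PS14} and
Stoll~\cite{Sto17}; the last paper already uses halving in place of logarithms. Our
Lemma~\ref{L:half} is a closed form of this process for the curves at hand, and the divisors in
it are modeled on those that generate the local descent image in~\cite{Sto19}. The norm
to~$\Q(\sqrt{-c})$ is used in~\cite{Jon12,DHJ}. Our units are dynamical units in the sense
of Morton and Silverman~\cite{MS95}. Quadratic characters modulo sums of terms of the critical
orbit appear in~\cite{Sto92,Sto26}, where the aim is to show that Galois groups are maximal.

Section~\ref{S:descent} sets up the descent. Section~\ref{S:dyn} applies it to the iterates
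and proves the theorem, apart from the case $n = 7$, which occupies Section~\ref{S:seven}.

%=============================================================================

\section{Descent by halving on a family of hyperelliptic curves} \label{S:descent}

Fix $n \ge 3$. Put $g = 2^{n-2} - 1$ and $H = A_{n-1}$, which is monic of degree $g+1$, and
consider
\[ C \colon y^2 = A_n(t) = H(t)^2 + t \,. \]
In~$\F_2[t]$ we have
\[ A_j = t + t^2 + t^4 + \dots + t^{2^{j-1}}, \qquad A_j' = 1, \qquad
   A_i + A_j = A_{i-j}^{2^j} \qquad (i > j \ge 1). \]
So $A_n$ is squarefree modulo~$2$, and $C$ has genus~$g$. It has the rational Weierstrass
point $O = (0,0)$ and two rational points~$\infty_\pm$ at infinity, at which $y/H = \pm 1$.
Let $J$ be the Jacobian, $\iota$ the hyperelliptic involution, and $x = 1/t$.
We write $v$ for the $2$-adic valuation with $v(2) = 1$, a bar for reduction
modulo~$2$, and $u[m]$ for the coefficient of~$t^m$ in a polynomial~$u$.

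Let $L = \Q[t]/(A_n/t) = \Q[\theta]$. This is a product of number fields that are unramified
at~$2$. The element $\theta$ is a unit, and $-\theta = H(\theta)^2$.

\begin{Assumptions} \strut
  \begin{enumerate}
    \item[(A1)] The discriminant of $A_n/t$ is squarefree.
    \item[(A2)] Each factor of~$L$ has odd class number.
  \end{enumerate}
\end{Assumptions}

For an effective divisor $D = \sum P_i$ not containing~$O$, set
$U_D(t) = \prod (1 - x(P_i)\,t)$. Let $F$ be $\Q$ or~$\Q_2$. By Riemann--Roch, each point
of~$J(F)$ has the form $\cl{D} = [D - g\infty_+]$ with $D$ effective of degree~$g$ and
defined over~$F$. We use the standard properties of the $2$-descent
map~\cite{Sch95}, \cite[Section~4]{Sto01}. It is a homomorphism
\[ \delta \colon J(F) \to (L \otimes F)^\times/(L \otimes F)^{\times 2},
   \qquad [D - (\deg D)\, O] \mapsto U_D(\theta), \]
with kernel~$2J(F)$; the formula holds in each factor in which $U_D(\theta) \ne 0$.
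Under~(A1), the elements of $\delta(J(\Q))$ have even valuation at all odd primes.
(In the coordinate~$x$, the curve has a monic model of odd degree, and the usual expression
$x - 1/\theta$ differs from $1 - x\theta$ by the square~$-\theta$.)
In particular, $\delta\cl{D} = U_D(\theta)$.

Put $s = t/(4H^2) \in \frac14 x^{2g+1}\Z[\![x]\!]$. On the disk $v(x) \ge 1/g$ we have
$v(s) > 0$, so the series $\sqrt{1+4s} \in 1 + 2s\Z[\![s]\!]$ converges. The part
of~$C(\bar\Q_2)$ above this disk thus consists of two disjoint disks $\Delta_\pm \ni \infty_\pm$,
given by $y = \pm H\sqrt{1+4s}$. An effective divisor~$D$ of degree~$g$ over~$\Q_2$ has
\emph{level} $k \ge 1$ if it is supported in~$\Delta_+$ and
\[ U_D \equiv 1 + 2^k t \pmod{2^{k+1}\Z_2[t]} \,. \]

\begin{Lemma} \label{L:half}
  Let $D$ have level $k \ge 2$, and let $E$ be effective of degree~$g$ over~$\Q_2$ with
  $2\cl{E} = \cl{D}$. Then $E$ does not contain~$O$, and $U_E = 1 + 2u$ with
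  $u \in t\Z_2[t]$. There is $w \in \Z_2[t]$ of degree less than~$g$ such that
  \begin{equation} \label{E:half}
    Hw - tw^2 - u - u^2 \equiv 2^{k-2}\, t \pmod{2^{k-1}} \,.
  \end{equation}
  If $\bar u = 0$, then $k \ge 3$ and $E$ has level~$k-1$.
\end{Lemma}

\begin{proof}
  Since $D + \iota D \sim g\infty_+ + g\infty_-$, there is a function~$\phi$ with divisor
  $2E + \iota D - 2g\infty_+ - g\infty_-$. Write $\phi = r + q(H+y)$ with
  $r, q \in \Z_2[t]$ not both divisible by~$2$. The function $H+y$ has a pole of order
  $g+1$ at~$\infty_+$ and a zero of order~$g$ at~$\infty_-$. Considering
  $\phi - \iota\phi = 2qy$ and then~$\phi$ at~$\infty_-$, we get $\deg q < g$ and
  $\deg r \le g$. The norm of~$\phi$ is
  \begin{equation} \label{E:norm}
    r^2 + 2Hrq - tq^2 = \kappa\, U_D R^2 ,
  \end{equation}
  where $\kappa$ is a constant and $R \in \Z_2[t]$ is primitive, with the $t$-coordinates of
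  the finite points of~$E$ as its roots. The left side reduces to
  $\bar r^2 + t\bar q^2 \ne 0$. So $\kappa$ is a unit and
  $\bar r^2 + t \bar q^2 = \bar R^2$, which gives $q = 2w$ with $w \in \Z_2[t]$, and
  $\bar r = \bar R$.

  On~$\Delta_-$ we have $2(H+y) \in (t/H)\Z[\![s]\!]$. Hence, on this disk,
  \begin{equation} \label{E:series}
    x^g\phi = x^g r(1/x) + x^{g+1}\beta(x,s) \qquad\text{with } \beta \in \Z_2[\![x,s]\!] \,.
  \end{equation}
  This function vanishes on~$\iota D$, so it is zero in the ring
  $B = \Z_2[x]/(x^gU_D(1/x))$. In~$B$ we have $x^g \in 2^kB$ and so $s \in 4B$ and
  $\beta \in B$. It follows that $x^g r(1/x) \in 2^kB$, which means that
  $r \equiv r(0)U_D \equiv r(0) \bmod 2^k$. Thus $r(0)$ and $R(0)$ are units, and we scale
  both to be~$1$. Then $\kappa = 1$ and $R = U_E = 1+2u$. Since $r^2 \equiv 1 \bmod 2^{k+1}$,
  reducing~\eqref{E:norm} modulo~$2^{k+1}$ gives~\eqref{E:half}.

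  Suppose that $\bar u = 0$. Then $w(H + tw) \equiv 2^{k-2}t \bmod 2$, and $H+tw$ is monic
  of degree $g+1 \ge 2$. So $\bar w = 0$ and $k \ge 3$. Let $2^j$ be the largest power of~$2$
  dividing both $u$ and~$w$; by~\eqref{E:half} they are not both zero. As
  $\deg u < \deg H$, it is also the largest power dividing $Hw - u$, whereas $2^{j+1}$
  divides $tw^2 + u^2$. Therefore $j = k-2$ and $Hw - u \equiv 2^{k-2}t \bmod 2^{k-1}$.
  Taking remainders modulo~$H$ yields $U_E \equiv 1 + 2^{k-1}t \bmod 2^k$.

  In particular, $E$ is supported in $\Delta_+ \cup \Delta_-$. When $v(x) = 1/g$, the
  term~$x^g$ of the power series~\eqref{E:series} strictly dominates all others. So this
  series has exactly $g$ zeros in~$\Delta_-$. They are accounted for by~$\iota D$, and so
  $E$ is supported in~$\Delta_+$.
\end{proof}

For $k \ge 3$, the lemma places $\bar u$ in the vector space
\[ W = \{ u \in t\F_2[t] : \deg u \le g \text{ and } u^2 + u = Hw + tw^2
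          \text{ for some $w$ with } \deg w < g \} \,. \]
This space comes from the $2$-torsion of~$J(\Q_2)$, as we now show.

A unit of an unramified extension of~$\Q_2$ can be written $\omega(1+2a)$, with $\omega$ a
root of unity of odd order and $a$ integral. Setting $\partial(\omega(1+2a)) = \bar a$ defines
a homomorphism that kills squares. If $a, b$ are integral and $a-b$ is a unit, then
$a^2 - b^2 = (a-b)^2(1 + 2b/(a-b))$, so
\begin{equation} \label{E:partial}
  \bigl(\partial(a^2-b^2)\bigr)^2 = \bar b^2/(\bar a^2 + \bar b^2) \,.
\end{equation}
If $Z \in J(\Q_2)$ and $\delta(Z)$ is represented by a unit, we write $\partial Z$ for
$\partial(\delta(Z)) \in \F_2[t]/(A_n/t)$, regarded as a polynomial of degree at most~$2g$.
Thus $\partial\cl{E} = \bar u$ in Lemma~\ref{L:half}.

For an irreducible factor $p \in \F_2[t]$ of~$A_n/t$, put $e_p = p'A_n/p$, and define $u_p$ by
requiring $u_p^2$ to be the even part $(te_p)'$ of~$e_p$. Let $T_p \in J(\Q_2)[2]$ be the sum
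of the points $[(\rho,0) - O]$, where $\rho$ runs over the roots of~$A_n$ that reduce to roots
of~$p$.

\begin{Lemma} \label{L:torsion}
  Every element of~$W$ is a sum of some of the~$u_p$. Moreover, $\sum_p u_p = 0$ and
  $\partial T_p = u_p$.
\end{Lemma}

\begin{proof}
  Because $A_n' = 1$, the $e_p$ are the primitive idempotents of $\F_2[t]/(A_n)$ that vanish
  at~$0$. For $u \in W$, put $e = u^2 + tw^2 = u + Hw$. Then $e^2 \equiv e \bmod A_n$,
  $e(0) = 0$ and $\deg e < \deg A_n$. So $e$ is a sum of some of the~$e_p$, and its even part
  is~$u^2$. The sum of all the~$e_p$ is $1 + A_n/t$, whose even part is zero.

  Let $\rho_0$ be a root of~$A_n/t$ with $p(\bar\rho_0) \ne 0$. The component
  of~$\delta(T_p)$ at~$\rho_0$ is $\prod_\rho (1 - \rho_0/\rho)$, and
  $\rho_0/\rho = (H(\rho_0)/H(\rho))^2$. By~\eqref{E:partial}, the value of
  $(\partial T_p)^2$ at~$\bar\rho_0$ is
  \[ \sum_\rho \frac{\bar\rho_0}{\bar\rho_0 + \bar\rho}
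       = \frac{\bar\rho_0\, p'(\bar\rho_0)}{p(\bar\rho_0)}
       = (te_p)'(\bar\rho_0) = u_p(\bar\rho_0)^2 . \]
  The claim at the roots of~$p$ now follows from $\sum_p T_p = 0$ and $\sum_p u_p = 0$.
\end{proof}

We turn to global conditions. The real roots of~$A_n/t$ lie in~$(-2,0)$; number them
$\theta_1 > \theta_2 > \dots > \theta_{2h+1}$. Let $1 \le j < i < n$ with
$\gcd(i-j,n) = 1$. Let $S_{ij}$ be the set of $\nu \in \{1,\dots,h\}$ for which
$|A_i| - |A_j|$ has opposite signs at $\theta_{2\nu}$ and~$\theta_{2\nu+1}$. For
$u \in t\F_2[t]$ of degree at most~$g$, put
\[ \lambda_{ij}(u) = \Tr \frac{uA_j}{A_i + A_j} \,, \]
with the trace taken from $\F_2[t]/(A_n/t)$ to~$\F_2$. The denominator is invertible, as the
next proof shows.

\begin{Lemma} \label{L:recip}
  Assume~\textup{(A1)}. Let $E$ be effective of degree~$g$ and defined over~$\Q$, with
  $U_E = 1 + 2u$ and $u \in t\Z_2[t]$. Then $U_E(\theta_1) > 0$, and $U_E(\theta_{2\nu})$
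  and $U_E(\theta_{2\nu+1})$ have the same sign $(-1)^{\sigma_\nu}$, where
  $\sigma_\nu \in \F_2$. For $i, j$ as above,
  \[ \lambda_{ij}(\bar u) = \sum_{\nu \in S_{ij}} \sigma_\nu \,. \]
\end{Lemma}

\begin{proof}
  On $(\theta_1, 0)$ and $(\theta_{2\nu+1}, \theta_{2\nu})$ we have $A_n < 0$. Points of~$E$
  above these intervals come in complex conjugate pairs, so $U_E$ does not change sign there.
  This proves the first assertion.

  If $A_i(\theta) \equiv A_j(\theta)$ modulo a maximal ideal of~$\Z[\theta]$, then the
  period of~$0$ under $z \mapsto z^2 + \theta$ in the residue field divides both $n$ and $i-j$.
  This forces $\theta \equiv 0$, which is impossible. Hence $A_i - A_j$, and likewise
  $A_{i+1} - A_{j+1} = A_i^2 - A_j^2$, takes a unit value at~$\theta$. So
  \[ \eta = \frac{A_i + A_j}{A_i - A_j}(\theta) = 1 + 2\,\frac{A_j}{A_i - A_j}(\theta) \]
  is a unit. It is negative at exactly those real places where $|A_i| < |A_j|$.

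  Apply the product formula to the Hilbert symbols $(U_E(\theta), \eta)$. They are trivial at
  odd primes, where $U_E(\theta)$ has even valuation. The real places contribute the right
  side of the claim. The places above~$2$ contribute the left side, by Hasse's formula
  $(1+2a, 1+2b) = (-1)^{\Tr \bar a \bar b}$ for integers $a, b$ of an unramified extension
  of~$\Q_2$. (To verify this formula, put $\gamma = 1 - 4ab$. The numbers $(1+2a)/\gamma$ and
  $-2a(1+2b)/\gamma$ add up to~$1$, so their symbol is trivial. Since $\sqrt\gamma$ generates
  an unramified extension, this gives
  $(1+2a,1+2b) = (\gamma,-2a) = (-1)^{\Tr \bar a\bar b}$.)
\end{proof}

The forms $\lambda_{ij}$ are easy to evaluate. Since $A_n' = 1$, the residue theorem
over~$\bar\F_2$ gives
\begin{equation} \label{E:res}
  \lambda_{ij}(u) = \sum_{A_{i-j}(\beta) = 0} \operatorname{Res}_{t=\beta}
                      \frac{uA_j\,dt}{A_{i-j}^{2^j}\,A_n} \,,
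  \qquad\text{and so}\qquad \lambda_{j+1,j}(u) = u[2^j-1] \,.
\end{equation}
When $i = n-1$, the identity $(H + A_j)^2 = A_n + A_{j+1}$ lets us first replace $1/(H+A_j)$ by
$(H+A_j)/A_{j+1}$. The residue theorem then gives
\begin{equation} \label{E:res2}
  \lambda_{n-1,j}(u) = \sum_{A_{j+1}(\beta) = 0,\ \beta \ne 0} \frac{uA_j}{H + A_j}(\beta) \,,
  \qquad\text{and so}\qquad \lambda_{n-1,1}(u) = u(1) \quad\text{for odd } n.
\end{equation}
We have $|A_2| < |A_1|$ on $(-2,0)$, so $S_{21}$ is empty. Thus in Lemma~\ref{L:recip} we always
have
\begin{equation} \label{E:u1}
  \bar u[1] = 0 \,.
\end{equation}

\begin{Assumption} \strut
  \begin{enumerate}
    \item[(A3)] The linear forms $\sum_{\nu \in S_{ij}} \sigma_\nu$ have no common zero
                in~$\F_2^h$ other than~$0$.
  \end{enumerate}
\end{Assumption}

We can now carry out the descent.

\begin{Proposition} \label{P:descent}
  Assume \textup{(A1)--(A3)}, and suppose that $A_n(c)$ is a square for some $c \in \Q$ with
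  $v(c) < 0$. Then there is $Z \in J(\Q)$ such that $2Z = \cl{D}$ with $D$ of level at
  least~$3$, and such that $\partial(Z+T) \in W \setminus \{0\}$ for all $T \in J(\Q)[2]$.
\end{Proposition}

\begin{proof}
  There is a rational point $P \in \Delta_+$ with $t(P) = c$, and $P + (g-1)\infty_+$ has
  level~$-v(c)$. So we can choose a divisor~$D$ over~$\Q$ whose level~$k$ is as small as
  possible. By~\eqref{E:u1}, $k \ge 2$. Then $U_D(\theta) \equiv 1 \bmod 4$, and
  $U_D(\theta)$ is totally positive by Lemma~\ref{L:recip} and~(A3). It also has even
  valuation at all odd primes. Its square root therefore generates an everywhere unramified
  extension of each factor of~$L$. By~(A2), $U_D(\theta)$ is a square, so
  $\cl{D} \in 2J(\Q)$.

  Let $\cl{E}$ be any half of~$\cl{D}$ in~$J(\Q)$, with $E$ defined over~$\Q$, and apply
  Lemma~\ref{L:half}. The coefficient of~$t$ on the left of~\eqref{E:half} is
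  $w(0) - w(0)^2 - u[1]$, which is even by~\eqref{E:u1}. So $k \ge 3$ and $\bar u \in W$.
  If $\bar u$ were zero, then $E$ would have level $k-1$.
\end{proof}

%=============================================================================

\section{Application to the iterates} \label{S:dyn}

We start with the three smallest values of~$n$. For prime~$n$, the number of real roots
of~$A_n/t$ equals the number of its irreducible factors modulo~$2$,
by~\cite[Theorem~1.5]{BFKP}. This number is $1$, $3$, $9$ for $n = 3$, $5$, $7$.

\begin{Proposition} \label{P:345}
  If $c \in \Q$ and $v(c) < 0$, then none of $A_3(c)$, $A_4(c)$, $A_5(c)$ is a square.
\end{Proposition}

\begin{proof}
  In each case we check (A1)--(A3) and show that the point~$Z$ of
  Proposition~\ref{P:descent} cannot exist. Put $u = \partial Z$, and recall that $u[1] = 0$.

  \emph{The case $n = 3$.} The cubic $t^3 + 2t^2 + t + 1$ has discriminant~$-23$ and Minkowski
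  bound less than~$2$. Assumption~(A3) is empty. Since $g = 1$, we get $u = 0$, a contradiction.

  \emph{The case $n = 4$.} Here $A_4/t = (t+1)(t^6 + 3t^5 + 3t^4 + 3t^3 + 2t^2 + 1)$ has
  discriminant $23 \cdot 2551$. The sextic field has Minkowski bound less than~$7$. The sextic
  has no root modulo $2$, $3$ or~$5$, and the only prime of norm~$4$ is generated by
  $\theta^2 + \theta + 1$. So the class number is~$1$. The real roots are $\theta_1 = -1$,
  $\theta_2 \approx -1.3107$ and $\theta_3 \approx -1.9408$. At the last two,
  $(|A_2|, |A_3|)$ is about $(0.41, 1.14)$ and $(1.83, 1.39)$, so $S_{32} = \{1\}$ and (A3) holds.

  Write $Z = \cl{E}$. The rational number $U_E(-1)$ is positive, is a unit at~$2$, and has even
  valuation at all odd primes. So it is a square and is congruent to~$1$ modulo~$4$. This says
  that $u(1) = 0$. Since $g = 3$, we must have $u = t^2 + t^3 = u_{t+1}$. But $T_{t+1}$ is
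  rational, and $\partial(Z + T_{t+1}) = 0$ by Lemma~\ref{L:torsion}, a contradiction.

  \emph{The case $n = 5$.} Assumptions (A1) and~(A2) hold by Data~\ref{D:fields}. The real roots
  are about $-1.62541$, $-1.86078$, $-1.98542$. At the last two, $(|A_2|, |A_3|, |A_4|)$ is about
  $(1.60, 0.70, 1.36)$ and $(1.96, 1.84, 1.41)$. So $S_{43} = \{1\}$, which gives~(A3), and
  $S_{32} = S_{41} = \emptyset$, which gives $u[3] = u(1) = 0$. The factors
  $t^5+t^2+1$, $t^5+t^3+1$ and $t^5+t^3+t^2+t+1$ of~$A_5/t$ modulo~$2$ yield
  \[ u_p = t^3 + t^5 + t^6, \qquad t^2 + t^3 + t^4 + t^5, \qquad t^2 + t^4 + t^6 . \]
  By Lemma~\ref{L:torsion}, $u$ is one of these, but none of them has $u[3] = u(1) = 0$.
\end{proof}

The next lemma explains why parameters with $v(c) < 0$ suffice. Its last step is the
divisibility property of the critical orbit used in~\cite{Odo88,Sto92}.

\begin{Lemma} \label{L:reduce}
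  Let $c \in \Q$ and $n \ge 3$. Suppose that $f_c^{\circ(n-1)}$ is irreducible and
  $f_c^{\circ n}$ is not. Then $v(c) < 0$, and $A_m(c)$ is a square for each divisor
  $m \ge 3$ of~$n$.
\end{Lemma}

\begin{proof}
  Write $c_j = A_j(c)$; note that $c \ne 0$. Choose $\alpha_0 = 0$ and $\alpha_{j+1}$ with
  $\alpha_{j+1}^2 = \alpha_j - c$, and put $K_j = \Q(\alpha_j)$. Then $[K_j : \Q] = 2^j$ for
  $j < n$, and $\alpha_{n-1} - c$ is a square in~$K_{n-1}$. For $j \le n-2$, the minimal
  polynomial of~$\alpha_{n-1}$ over~$K_j$ is $f_c^{\circ(n-1-j)} - \alpha_j$, of even degree.
  Taking norms shows that $c_{n-j} - \alpha_j$ is a square in~$K_j$. In particular,
  $c_n$ is a square in~$\Q$, and one of $\pm(c_{n-2} - \alpha_2)$ is a square in~$K_2$ (also when
  $n = 3$). Further, $c_{n-1} - \alpha_1 = (a + b\alpha_1)^2$ with $a, b \in \Q$. Eliminating~$b$
  gives
  \[ 4a^4 - 4a^2 c_{n-1} = c \,. \]

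  Suppose that $e = v(c) \ge 0$. The equation gives $v(a) \ge 0$ and so $e \ge 2$. As
  $c_j \equiv c \bmod c^2$ for all $j \ge 1$, it then gives $e = 2 + 4v(a)$. Extend $v$
  to~$K_2$; then $v(\alpha_1) = e/2$ and $v(\alpha_2) = e/4 \notin \Z$. The element
  \[ \Bigl(\frac{\alpha_2}{a - b\alpha_1}\Bigr)^2 = \frac{\alpha_1 - c}{c_{n-1} + \alpha_1}
       = 1 - \frac{c_{n-1} + c}{c_{n-1} + \alpha_1} \]
  is congruent to~$1$ modulo~$4$, because the last fraction has valuation
  $e + 1 - e/2 \ge 2$. So $K_2/K_1$ is unramified at~$v$. Hence
  $v(K_2^\times) \subseteq \frac12\Z$, and squares in~$K_2$ have integral valuation. This
  contradicts $v(c_{n-2} - \alpha_2) = e/4$. Thus $v(c) < 0$.

  Now let $m \ge 3$ divide~$n$. At a prime dividing the denominator of~$c$, the valuation
  of~$c_m$ is even and negative. At any other prime we have $c_n \equiv c_m \bmod c_m^2$,
  since $f_c^{\circ m}(z) \equiv c_m \bmod z^2$. If such a prime divides~$c_m$, then $c_m$ has
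  the same valuation there as the square~$c_n$. So $|c_m|$ is a square. Finally,
  $c_m = c_{m-1}^2(1 + c/c_{m-1}^2)$ is a square in~$\Q_2$, since $v(c/c_{m-1}^2) \ge 3$.
  As $-1$ is not a square in~$\Q_2$, we conclude that $c_m > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Suppose that some iterate is reducible, and let $n \ge 3$ be the index of the first one.
  By Lemma~\ref{L:reduce} and Proposition~\ref{P:345}, $n$ is not divisible by $3$, $4$
  or~$5$. So $n = 7$ or $n \ge 11$, which proves the first assertion. Under GRH,
  Lemma~\ref{L:reduce} and Proposition~\ref{P:7} below exclude $n = 7$.
\end{proof}

%=============================================================================

\section{The seventh iterate} \label{S:seven}

\begin{Proposition} \label{P:7}
  Assume GRH. If $c \in \Q$ and $v(c) < 0$, then $A_7(c)$ is not a square.
\end{Proposition}

We take $n = 7$, so $g = 31$ and $H = A_6$. Assumptions (A1) and~(A2) hold by
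Data~\ref{D:fields}. The following table lists the real roots, the indices $1 \le i \le 6$
in order of increasing $|A_i(\theta_m)|$, and the sign of~$H(\theta_m)$.
\[ \begin{array}{|c|c|c|c|} \hline
     m & \theta_m & \text{order} & H \\ \hline
     1 & -1.574889 & 5\;3\;2\;4\;6\;1 & - \\ \hline
     2 & -1.674066 & 3\;5\;2\;6\;4\;1 & - \\
     3 & -1.832315 & 3\;5\;6\;2\;4\;1 & - \\ \hline
     4 & -1.884804 & 5\;3\;4\;6\;2\;1 & - \\
     5 & -1.927148 & 4\;3\;6\;2\;5\;1 & + \\ \hline
     6 & -1.953706 & 4\;6\;3\;5\;2\;1 & + \\
     7 & -1.977180 & 5\;4\;6\;3\;2\;1 & - \\ \hline
     8 & -1.991814 & 5\;6\;4\;3\;2\;1 & - \\
     9 & -1.999096 & 6\;5\;4\;3\;2\;1 & + \\ \hline
   \end{array} \]
We read off that $S_{32}$, $S_{51}$, $S_{61}$, $S_{63}$, $S_{64}$ are empty and that
\[ S_{62} = \{1\}, \quad S_{43} = S_{52} = \{2\}, \quad S_{53} = S_{54} = \{2,3\}, \quad
   S_{65} = \{2,3,4\} \,. \]
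So (A3) holds. Suppose that Proposition~\ref{P:7} fails, and let $Z = \cl{E}$ be the point given by
Proposition~\ref{P:descent}, with $E$ defined over~$\Q$.

The factors $p_1, \dots, p_9$ of $A_7/t$ modulo~$2$ are the irreducible polynomials of
degree~$7$ whose roots have trace zero. By Lemma~\ref{L:torsion}, $\partial Z$ is a linear
combination of $u_{p_1}, \dots, u_{p_8}$. We list these polynomials by the exponents that occur.
\[ \begin{array}{|c|l|l|} \hline
     m & p_m & u_{p_m} \\ \hline
     1 & 0,1,7     & 2,3,4,8,10,11,12,13,14,16,18,19,21,22,25,28 \\
     2 & 0,3,7     & 2,4,5,7,8,10,11,12,13,16,18,19,20,21,22,24,26,28 \\
     3 & 0,1,2,3,7 & 2,3,4,5,6,7,8,11,12,13,15,16,19,20,22,23,27,28,29 \\
     4 & 0,4,7     & 4,5,6,7,8,10,11,17,18,19,22,23,24,25,27,28,30 \\
     5 & 0,2,3,4,7 & 2,3,6,7,9,13,14,15,16,20,24,26,29,30 \\
     6 & 0,1,2,5,7 & 5,6,7,11,14,15,19,20,21,22,25,26,29 \\
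     7 & 0,1,3,5,7 & 3,5,6,7,13,17,18,21,23,24,27,28 \\
     8 & 0,3,4,5,7 & 2,3,4,6,7,8,9,15,16,17,21,23,25,27,28,29,30 \\ \hline
   \end{array} \]

\begin{Lemma} \label{L:one}
  We have $\partial Z = \partial T$, where $T = T_{p_1} + T_{p_2} + T_{p_3} + T_{p_4}$.
\end{Lemma}

\begin{proof}
  By Lemma~\ref{L:recip}, the following seven forms~$\lambda$ vanish on~$\partial Z$.
  \[ \begin{array}{|c|l|c|} \hline
       \lambda & 1 \le m \le 31 \text{ with } \lambda(t^m) = 1
               & \lambda(u_{p_1}), \dots, \lambda(u_{p_8}) \\ \hline
       \lambda_{32} & 3 & 1\,0\,1\,0\,1\,0\,1\,1 \\
       \lambda_{61} & \text{all} & 0\,0\,1\,1\,0\,1\,0\,1 \\
       \lambda_{53} + \lambda_{54} & 23, 31 & 0\,0\,1\,1\,0\,0\,1\,1 \\
       \lambda_{64} & 1,\dots,7,\ 12,13,\ 15,\dots,23,\ 28,29 & 1\,1\,0\,0\,1\,1\,0\,0 \\
       \lambda_{63} & 3,7,9,10,11,18,22,24,25,26 & 0\,1\,0\,1\,1\,1\,0\,0 \\
       \lambda_{52} + \lambda_{43} & 1,8,11,12,13,16,21,23,25,28,29,31 & 0\,1\,0\,1\,1\,0\,0\,1 \\
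       \lambda_{51} & 1,4,6,7,8,11,13,14,15,26,28,29 & 0\,1\,1\,0\,1\,1\,0\,1 \\ \hline
     \end{array} \]
  To obtain the middle column, let $\pi_m$ be the sum of the $m$th powers of the roots of~$A_4$
  in~$\bar\F_2$. For $m \ge 1$ it equals~$1$ exactly when $m \equiv 0, 7, 11, 13, 14 \bmod 15$.
  Let $\zeta \in \F_8$ satisfy $\zeta^3 = \zeta + 1$, and put
  $z_m = \zeta^5, \zeta^6, 0, \zeta^3$ for $m \equiv 0, 1, 2, 3 \bmod 4$. Then \eqref{E:res}
  and~\eqref{E:res2} give
  \begin{gather*}
    \lambda_{51}(t^m) = \mathbf{1}_{m=1} + \pi_m + (m+1)\pi_{2m-1}, \qquad
    \lambda_{52}(t^m) = \mathbf{1}_{m=3} + \Tr_{\F_8/\F_2}(z_m\zeta^m), \\
    \lambda_{53}(t^m) = \mathbf{1}_{m=7} + \binom{m}{7}, \qquad
    \lambda_{63}(t^m) = \pi_{m+4}, \qquad
    \lambda_{64}(t^m) = \sum_{A_5(\beta) = 0} \frac{\beta^{2m}}{1+\beta} \,.
  \end{gather*}

  Write $\partial Z = \sum_{m \le 8} \epsilon_m u_{p_m}$. The sum of rows $3$, $5$, $7$ gives
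  $\epsilon_7 = 0$. The sums of rows $2,3$, of rows $5,6$ and of rows $1,4,7$ then give
  $\epsilon_6 = \epsilon_8 = \epsilon_5 = 0$. Rows $1$, $2$ and~$4$ now say that
  $\epsilon_1 = \epsilon_2 = \epsilon_3 = \epsilon_4$, and we know that $\partial Z \ne 0$.
\end{proof}

We exclude this last possibility by a Brauer--Manin argument. Let $\chi$ be a character of
order~$4$ of the Galois group of $\Q(\sqrt{2+\sqrt2})/\Q$. We write $(\chi, a)$ and $(a,b)$ for
the classes of cyclic and quaternion algebras. Then $2(\chi,a) = (2,a)$, and $(\chi,2) = 0$
because $2$ is the norm of~$\sqrt{2+\sqrt2}$. Put
\[ \psi = \frac{H+y}{A_2}\,, \qquad
   \mu = 1 + \frac{2t}{A_2^2} = \frac{(1+2x)(1+x^2)}{(1+x)^2}\,, \qquad
   \CB = (\chi, \mu) + (\psi, \mu) \in \Br \Q(C) \,. \]

\begin{Lemma} \label{L:brauer}
  The class $\CB$ belongs to $\Br C$. It vanishes at all points of~$C$ over finite extensions
  of~$\Q_\ell$, for every odd prime~$\ell$.
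\end{Lemma}

\begin{proof}
  With $\psi^* = \iota\psi$ we have $\mu = 1 - 2\psi\psi^*$ and $\psi + \psi^* = 2H/A_2$.
  Since $A_4 - A_2 = A_2^4\mu$ divides $A_6 - A_2$, we also have
  $H/A_2 \equiv 1 \bmod A_2^2\mu$ in~$\Z[t]$. Consider a point of~$C$, not a zero or pole of
  $\mu$ or~$\psi$, over a complete discretely valued extension of~$\Q$ in which $2$ is a unit.
  If $\mu$ is a principal unit, then it is a fourth power and $\CB = 0$. Otherwise $t$ is
  integral, and there are three cases.

  If $\ord \mu = 0$, then $\psi\psi^*$ is a unit and $\psi + \psi^*$ is integral. So $\psi$ is a
  unit, and $\CB$ is unramified.

  If $\ord \mu > 0$, then $\psi$ reduces to a root of $X^2 - 2X + \frac12$. So $2$ is a square,
  and $\psi$ is $2 + \sqrt2$ times a square. Hence $(\chi,\mu) = (\psi,\mu)$ and $\CB = 0$.

  If $\ord \mu < 0$, then $-\psi^*/\psi$ and therefore $\mu/(2\psi^2)$ are principal units. Hence
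  $\CB = (\chi, 2\psi^2) + (\psi, 2) = 0$.

  Applied to the completions of~$\Q(C)$, this proves the first assertion. The second follows
  by continuity, since an unramified Brauer class over a local field is zero.
\end{proof}

For each place~$\ell$ of~$\Q$, adding the local invariants of~$\CB$ at the closed points of a
divisor defines a homomorphism $I_\ell \colon J(\Q_\ell) \to \Q/\Z$; see~\cite{Lic69}.
By global reciprocity, $\sum_\ell I_\ell$ vanishes on~$J(\Q)$. Lemma~\ref{L:brauer} thus gives
\[ I_\infty(Z) + I_2(Z+T) + I_2(T) = 0 \,. \]
The next lemma contradicts this and so completes the proof of Proposition~\ref{P:7}.

\begin{Lemma}
  We have $I_\infty(Z) = 0$, $I_2(Z+T) = 0$ and $I_2(T) = \frac12$.
\end{Lemma}

\begin{proof}
  \emph{The real place.} Since $\chi$ is trivial over~$\R$, the class $\CB$ is nonzero exactly
  where $\mu$ and~$\psi$ are both negative. Now $\mu < 0$ means $-2 < t < 0$. At such a real
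  point, $A_2 > 0$ and $|y| < |H|$, so $\psi$ has the sign of~$H$. By the first table, $\CB$
  is nonzero exactly above $[\theta_2,\theta_1]$, $[\theta_4,\theta_3]$ and
  $[\theta_8,\theta_7]$. Modulo~$2$, the number of roots of~$U_E$ in these intervals is
  \[ \sigma_1 + (\sigma_1 + \sigma_2) + (\sigma_3 + \sigma_4)
       = \lambda_{65}(\partial Z) = (\partial Z)[31] = 0 \,. \]

  \emph{The point $Z+T$.} By Lemmas \ref{L:one} and~\ref{L:half}, $Z+T$ is represented by a
  divisor of level at least~$2$. So $\delta(Z+T)$ is congruent to $1$ or $1 + 4\theta$
  modulo~$8$. Both are squares, since the roots of each~$p_m$ have trace zero. Hence
  $Z + T = 2\cl{E_1}$ over~$\Q_2$. Lemma~\ref{L:half} gives $U := U_{E_1} = 1 + 2u$ with
  $u + u^2 \equiv Hw + tw^2 + \epsilon t \bmod 2$ for a constant~$\epsilon$. Differentiating,
  and using $H(0) \equiv H(1) \equiv 0$, we find $u'(0) \equiv u'(1) \equiv \epsilon \bmod 2$.
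  Since $2\CB = (2,\mu)$ and $\mu(\infty_+) = 1$, the value $I_2(Z+T)$ is the invariant of
  $(2, \mu(E_1))$. Up to a square, $\mu(E_1)$ equals
  \[ U(-2)\, U(\sqrt{-1})\, U(-\sqrt{-1})
       \equiv \bigl(1 + 4u'(0)\bigr)\bigl(1 + 4u'(1)\bigr) \equiv 1 \pmod 8 \,. \]
  So $I_2(Z+T) = 0$.

  \emph{The point $T$.} It is represented by four closed Weierstrass points of degree~$7$,
  minus~$28\,O$. The last term contributes nothing, as $4\CB = 0$. Let $(\rho,0)$ be one of the
  four points. There $\psi = \omega(1+2d)$ is a unit, with $\omega$ a root of unity of odd order,
  and $\mu = 1 - 2\psi^2$. Put $a = \bar\psi^2$. Modulo~$16$,
  \[ -\log\mu \equiv 2\psi^2 + 2\psi^4 + 8\psi^6 + 4\psi^8
       \equiv 2\omega^2 + 2\omega^4 + 4\omega^8 + 8\omega^6 + 8\omega^2(d + d^2) \,. \]
  The elements $\omega^2$, $\omega^4$, $\omega^8$ are conjugate over~$\Q_2$, so the norm
  of~$\mu$ satisfies
  \[ \log N\mu \equiv 8 \Tr(a + a^3 + a\bar d + a\bar d^2) \pmod{16} \,. \]
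  The order of $(\chi,\mu)$ is that of~$N\mu$ in $(\Z/16\Z)^\times/\{\pm1\}$, so its invariant
  is half of this trace. By Hasse's formula, $(\psi,\mu)$ has invariant $\frac12\Tr(a\bar d)$.
  The invariant of~$\CB$ is therefore $\frac12\Tr(a + a^3 + a\bar d^2)$.

  Put $\xi = 1/\bar\rho$ and $\tau = 1/(\bar\rho + 1)$; then $a = \xi\tau^2$. At~$\rho$ we
  have $A_j = A_{j-1}^2 - H^2$, so \eqref{E:partial} gives
  $(\partial A_j)^2 = \bar\rho/\bar A_j$ for $j = 2, 6$. Hence
  $\bar d^2 = \sqrt{\bar\rho} + \tau$. Traces are invariant under squaring, so a partial
  fraction expansion gives
  \[ \Tr(a + a^3 + a\bar d^2) = \Tr(\xi\tau^2 + \xi^3\tau^6 + \xi\tau^4 + \xi\tau^3)
       = \Tr(\xi^3 + \tau^4 + \tau^5 + \tau^6) \,. \]
  It remains to sum $\xi^3 + \tau^4 + \tau^5 + \tau^6$ over the roots of
  $P = p_1p_2p_3p_4$. In~$\F_2[t]$ we have
  \[ P \equiv 1 + t^3 \pmod{t^4} \qquad\text{and}\qquad P \equiv 1 \pmod{(t+1)^8} \,. \]
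  By Newton's identities, $\sum \xi^3 = 1$ and $\sum \tau^m = 0$ for $1 \le m \le 7$.
  Thus $I_2(T) = \frac12$.
\end{proof}

%=============================================================================

\begin{thebibliography}{BFKP22}

\bibitem[BFKP22]{BFKP}
X.~Buff, W.~Floyd, S.~Koch and W.~Parry, \emph{Factoring Gleason polynomials modulo~$2$},
J.~Th\'eor. Nombres Bordeaux \textbf{34} (2022), 787--812.

\bibitem[DHJ+20]{DHJ}
D.~DeMark, W.~Hindes, R.~Jones, M.~Misplon, M.~Stoll and M.~Stoneman,
\emph{Eventually stable quadratic polynomials over~$\Q$},
New York J. Math. \textbf{26} (2020), 526--561.

\bibitem[Jon12]{Jon12}
R.~Jones, \emph{An iterative construction of irreducible polynomials reducible modulo every
prime}, J.~Algebra \textbf{369} (2012), 114--128.

\bibitem[Lic69]{Lic69}
S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields},
Invent. Math. \textbf{7} (1969), 120--136.

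\bibitem[McC94]{McC94}
W.~G. McCallum, \emph{On the method of Coleman and Chabauty},
Math. Ann. \textbf{299} (1994), 565--596.

\bibitem[MS95]{MS95}
P.~Morton and J.~H. Silverman, \emph{Periodic points, multiplicities, and dynamical units},
J.~Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem[Odo88]{Odo88}
R.~W.~K. Odoni, \emph{Realising wreath products of cyclic groups as Galois groups},
Mathematika \textbf{35} (1988), 101--113.

\bibitem[PS14]{PS14}
B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one rational
point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166.

\bibitem[Sch95]{Sch95}
E.~F. Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves},
J.~Number Theory \textbf{51} (1995), 219--232.

\bibitem[Sto92]{Sto92}
M.~Stoll, \emph{Galois groups over~$\Q$ of some iterated polynomials},
Arch. Math. \textbf{59} (1992), 239--244.

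\bibitem[Sto01]{Sto01}
M.~Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves},
Acta Arith. \textbf{98} (2001), 245--277.

\bibitem[Sto17]{Sto17}
M.~Stoll, \emph{Chabauty without the Mordell--Weil group} (2017), arXiv:1506.04286.

\bibitem[Sto19]{Sto19}
M.~Stoll, \emph{An application of ``Selmer group Chabauty'' to arithmetic dynamics},
arXiv preprint, first posted December 2019.

\bibitem[Sto26]{Sto26}
M.~Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?} (2026),
arXiv:2611.14014.

\end{thebibliography}

\end{document}
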